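\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tA}{\widetilde{A}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Free actions in dimension at most seven]{Finite groups acting freely on simply connected manifolds of dimension at most seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghys asked whether the finite groups acting on a given closed manifold are abelian up to bounded index. This fails in general, already for free actions in dimension five. We prove that it holds for free actions on every closed simply connected manifold of dimension at most seven. For nilpotent groups, the bound depends only on the second and third homotopy groups. As a consequence, the Fukaya--Yamaguchi conjecture holds in these dimensions for manifolds with finite fundamental group and bounded torsion in $\pi_2$ and $\pi_3$.
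\end{abstract}
\maketitle

\section{Introduction}

A group is called \emph{Jordan} if there is a constant $C$ such that each of its finite subgroups has an abelian subgroup of index at most $C$. The name comes from Jordan's theorem that $\mathrm{GL}(n,\mathbb{C})$ has this property. Ghys asked whether the diffeomorphism group of a closed manifold is always Jordan, see \cite{Fi}.

The answer is affirmative in dimension three by Zimmermann \cite{Zi}. It is affirmative for homology spheres and for manifolds with nonzero Euler characteristic by Mundet i Riera \cite{Mu}. On the other hand, Csik\'os, Pyber and Szab\'o \cite{CPS1} showed that it is negative for $T^2\times S^2$. Their construction also gives free actions. Indeed, if $L$ is a line bundle of prime degree $p$ over $T^2$, then the Heisenberg group of order $p^3$ acts freely on the unit sphere bundle of $L\oplus L^{-1}$, which is $T^2\times S^3$ for every $p$. The same authors later proved that the answer becomes affirmative if ``abelian'' is replaced by ``nilpotent'' \cite{CPS2}.

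These counterexamples make essential use of the fundamental group. For simply connected manifolds, the results above answer the original question up to dimension four. They leave it open for most manifolds in dimensions five and seven, where the Euler characteristic vanishes, and for manifolds such as $S^3\times S^3$. We answer it for free actions in all dimensions up to seven. Throughout the paper, manifolds and actions are smooth.

\begin{theorem}\label{main}
Let $M$ be a closed simply connected manifold of dimension at most seven. There is a constant $C(M)$ such that every finite group acting freely on $M$ has an abelian subgroup of index at most $C(M)$.
\end{theorem}

By \cite{CPS2}, it is enough to treat nilpotent groups. For them we obtain a uniform statement.

\begin{theorem}\label{uniform}
Let $M$ be as in Theorem~\ref{main}. Every finite nilpotent group acting freely on $M$ has an abelian subgroup whose index is bounded in terms of the ranks of $\pi_2(M)$ and $\pi_3(M)$ and the orders of their torsion subgroups.
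\end{theorem}

The uniformity has a geometric application. Fukaya and Yamaguchi \cite{FY} conjectured that the fundamental group of a closed manifold of nonnegative sectional curvature has an abelian subgroup of index bounded in terms of the dimension. Kapovitch, Petrunin and Tuschmann \cite{KPT} proved the corresponding statement for nilpotent subgroups.

\begin{corollary}\label{curvature}
For every $t\geq1$ there is a constant $C(t)$ with the following property. Let $X$ be a closed connected manifold of dimension at most seven with nonnegative sectional curvature and finite fundamental group. If the torsion subgroups of $\pi_2(X)$ and $\pi_3(X)$ have order at most $t$, then $\pi_1(X)$ has an abelian subgroup of index at most $C(t)$.
\end{corollary}

These results do not settle either problem in full. We prove nothing about actions with nontrivial stabilizers or about dimensions greater than seven, and we do not remove the dependence on $t$ in Corollary~\ref{curvature}.

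Here is the idea of the proof. If a two-torus acts freely on a simply connected $7$-manifold, then the quotient is a simply connected $5$-manifold, so any product of two classes of degree two vanishes. We prove an analogue for a free action of $(\Z/q)^2$, using local coefficients in polynomial functions. The resulting quadratic relations come by transgression from a torus bundle over $M$, so they are fixed by the normalizer of the group. This bounds the order of commutators.

The principle that large $p$-tori imitate tori goes back to Allday and Puppe \cite{AP}, and was used by Hanke \cite{Ha} for free actions on products of spheres. The invariance of transgressed classes under a normalizer is familiar from the theory of periodic cohomology, see Swan \cite{Sw}.

This paper is organized as follows. In Section~\ref{sec:prelim} we fix notation and define the quadratic relations of an action. In Section~\ref{sec:poly} we introduce the coefficient modules, and in Section~\ref{sec:relations} we use them to produce relations. Section~\ref{sec:groups} contains a lemma on $p$-groups. We treat $p$-groups acting in dimensions other than six in Section~\ref{sec:seven}, and in dimension six in Section~\ref{sec:six}. The final section completes the proofs of the results above.

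\section{Preliminaries}\label{sec:prelim}

Let $M$ be a closed simply connected manifold of dimension $n$, where $2\leq n\leq7$. We call a quantity \emph{bounded} if it is at most a constant which depends only on the ranks of $\pi_2(M)$ and $\pi_3(M)$ and the orders of their torsion subgroups. In particular, this constant does not depend on any prime. Cohomology has integer coefficients unless others are shown.

We use the following two theorems.

\begin{theorem}\cite{CPS2}\label{thm:CPS}
For every closed manifold there is a constant $C$ such that each finite group acting effectively on it has a nilpotent subgroup of index at most $C$.
\end{theorem}

\begin{theorem}\cite{MS}\label{thm:MS}
If $(\Z/p)^r$ acts effectively on a closed connected manifold, then $r$ is bounded in terms of the dimension and the sum of the mod $p$ Betti numbers.
\end{theorem}

Since $H_2(M)=\pi_2(M)$ and $H_3(M)$ is a quotient of $\pi_3(M)$, Poincar\'e duality shows that all mod $p$ Betti numbers of $M$ are bounded. Hence every finite abelian group acting freely on $M$ has a bounded number of generators.

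Let $b$ and $m$ be the ranks of $\pi_2(M)$ and $\pi_3(M)$, and let $t$ be the product of the orders of their torsion subgroups. Let $T=(S^1)^b$, and let $E\to M$ be the principal $T$-bundle whose Euler classes form a basis of $H^2(M)$. Then $E$ is simply connected, $\pi_2(E)$ is the torsion subgroup of $\pi_2(M)$, and $\pi_3(E)=\pi_3(M)$. By Whitehead's exact sequence \cite{Wh}, $H_3(E)$ is the quotient of $\pi_3(E)$ by a finite subgroup. Therefore
\begin{equation}\label{eq:E}
H^1(E)=H^2(E)=0,\qquad H^3(E)=F\oplus(\text{torsion}),\qquad F\cong\Z^m,
\end{equation}
and $t$ annihilates $H_2(E)$ and the torsion subgroups of $H^3(E)$ and $H^4(E)$. We fix the summand $F$.

Suppose that a finite group $G$ acts freely on $M$ and trivially on $H_2(M)$. By averaging, $E$ has a connection with $G$-invariant curvature. Over a simply connected base, a torus bundle with connection is determined by its curvature. Hence the connection-preserving bundle automorphisms which cover elements of $G$ form a central extension
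$$1\longrightarrow T\longrightarrow\tG\longrightarrow G\longrightarrow1.$$
The group $\tG$ acts freely on $E$. We write $\tA$ for the preimage of a subgroup $A$ of $G$, so that $E/\tA=M/A$.

We call the action \emph{reduced} if, in addition, $G$ preserves the orientation of $M$ and $\tG$ acts trivially on $H^3(E)$. By Minkowski's bound for finite subgroups of $\mathrm{GL}(r,\Z)$, every finite group acting freely on $M$ has a subgroup of bounded index whose action is reduced.

Now assume that the action is reduced. Let $A$ be a subgroup generated by at most two elements such that $\tA$ is abelian. Then $\tA\cong A\times T$. Put
$$V_A=\Hom(\tA,S^1)=H^2(B\tA).$$
By the K\"unneth formula, $H^4(B\tA)$ is the symmetric square $S^2V_A$. By \eqref{eq:E}, the homotopy fibration
\begin{equation}\label{eq:fib}
E\longrightarrow M/A\longrightarrow B\tA
\end{equation}
has a transgression $\tau_A\colon H^3(E)\to S^2V_A$ defined on all of $H^3(E)$. We set $J_A=\tau_A(F)$, and think of it as the group of quadratic relations of the action. The next lemma follows from the naturality of transgression and the triviality of the action on $H^3(E)$.

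\begin{lemma}\label{lem:J}
\begin{enumerate}
\item The group $J_A$ is generated by $m$ elements. If $A'\subset A$, then restriction maps $J_A$ onto $J_{A'}$.
\item If $h\in\tG$ normalizes $\tA$, then the automorphism $h^*$ of $S^2V_A$ induced by conjugation fixes every element of $J_A$.
\end{enumerate}
\end{lemma}

We close this section by fixing some constants. For a prime $p$, let $c$ be the largest power of $p$ dividing $t$, and put
$$R=\Z/pc^3.$$
Choose a bounded integer $\ell\geq1$, independent of $p$, such that the $R$-modules $H_j(M;R)$ have length at most $\ell$ for $j\leq3$. Let $q$ be the least power of $p$ such that
\begin{equation}\label{eq:q}
q>4c^3\qquad\text{and}\qquad pc^3 \text{ divides } \binom qi\quad\text{for }1\leq i\leq4\ell+5.
\end{equation}
We call $p$ \emph{large} if $p>\max\{t,4\ell+5\}$, and \emph{small} otherwise. If $p$ is large, then $c=1$ and $q=p$. If $p$ is small, then both $p$ and $q$ are bounded.

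\section{Polynomial coefficients}\label{sec:poly}

For $s\geq1$, let $P_s$ be the $R$-module of functions $\Z^d\to R$ spanned by
$$(u_1,\dots,u_d)\longmapsto\binom{u_1}{i_1}\cdots\binom{u_d}{i_d},\qquad 0\leq i_1,\dots,i_d<s.$$
These functions form a basis. We have $R=P_1\subset P_2\subset\cdots$ and $P_3\cdot P_3\subset P_5$. The group $\Z^d=\langle\sigma_1,\dots,\sigma_d\rangle$ acts by translation, and the invariants are the constants. The operator $\Delta_j=\sigma_j-1$ sends $\binom{u_j}{i}$ to $\binom{u_j}{i-1}$.

Let $\Gamma=(\Z/q)^d$, regarded as a quotient of $\Z^d$. Let $W$ be an $R\Gamma$-module of length at most $\ell$, and let $s\leq3\ell+5$. All composition factors of $W$ are trivial, so $\Delta_j^{s+\ell-1}=0$ on $W\otimes P_s$. By \eqref{eq:q}, the norm operator
$$1+\sigma_j+\dots+\sigma_j^{q-1}=\sum_{i\geq1}\binom qi\Delta_j^{i-1}$$
vanishes on $W\otimes P_s$. In particular, $W\otimes P_s$ is a $\Gamma$-module.

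We compute its cohomology and homology from the tensor product of the periodic resolutions of the factors $\Z/q$. Since the norms vanish, the resulting complex is a direct sum of shifted copies of the Koszul complex of $\Delta_1,\dots,\Delta_d$. That complex computes the cohomology of $\Z^d$, and it is self-dual. We obtain isomorphisms
\begin{align}
H^*(\Gamma;W\otimes P_s)&\cong R[x_1,\dots,x_d]\otimes H^*(\Z^d;W\otimes P_s),\label{eq:coh}\\
H_i(\Gamma;W\otimes P_s)&\cong\bigoplus_{\alpha\in\Z_{\geq0}^d}H^{d-i+2|\alpha|}(\Z^d;W\otimes P_s),\label{eq:hom}
\end{align}
which are natural in the coefficients. Here $x_1,\dots,x_d$ are the reductions of the standard generators of $H^2(\Gamma)$, and $|\alpha|$ is the sum of the entries of $\alpha$.

\begin{lemma}\label{lem:efface}
For $j\neq0$, the map $H^j(\Z^d;W\otimes P_s)\to H^j(\Z^d;W\otimes P_{s+\ell})$ is zero. If $\Gamma$ acts trivially on $W$, then the map to $H^j(\Z^d;W\otimes P_{s+1})$ is already zero.
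\end{lemma}

\begin{proof}
First let $d=1$, and define $K\colon P_s\to P_{s+1}$ by $K\binom ui=\binom u{i+1}$. Then $\Delta Kf=f$ and $K\Delta f=f-f(0)$. Thus the inclusion of two-term complexes
$$(P_s\xrightarrow{\Delta}P_s)\longrightarrow(P_{s+1}\xrightarrow{\Delta}P_{s+1})$$
factors, up to homotopy, through the complex $R$ concentrated in degree zero. Taking the $d$-th tensor power and tensoring with a trivial module $W$ proves the second statement. The first follows by induction along a composition series of $W$, using the long exact sequence and the freeness of $P_s$ over $R$.
\end{proof}

We call a positive integer $d$ \emph{admissible} if
$$n-d\leq3\qquad\text{or}\qquad n-d=5.$$
Thus $d=2$ is admissible when $n\neq6$, while $d=1$ and $d=3$ are admissible when $n=6$. In the next two lemmas, $\Gamma=(\Z/q)^d$ has a reduced free action on $M$.

\begin{lemma}\label{lem:vanish}
If $d$ is admissible, then the map $H^4(M/\Gamma;P_5)\to H^4(M/\Gamma;P_{5+3\ell})$ is zero.
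\end{lemma}

\begin{proof}
The manifold $M/\Gamma$ is closed and oriented, so we may consider the corresponding map on $H_{n-4}$. Use the spectral sequence
$$E^2_{i,j}=H_i(\Gamma;H_j(M;R)\otimes P_s)\Longrightarrow H_{i+j}(M/\Gamma;P_s).$$
By \eqref{eq:hom} and Lemma~\ref{lem:efface}, the inclusion $P_s\subset P_{s+\ell}$ induces the zero map on $E^2_{i,j}$ unless $i\in\{d,d+2,d+4,\dots\}$.

Since $d$ is admissible, either $n-4<d$ or $n-4=d+1$. The only possible exception in total degree $n-4$ is therefore $(i,j)=(d,1)$, and this term vanishes because $H_1(M;R)=0$. So the inclusion induces zero on the associated graded group of $H_{n-4}$. Only the rows $j=0,2,3$ can contribute to that group. Hence the composite of three such inclusions induces zero on $H_{n-4}$.
\end{proof}

Let $A\subset\Gamma$ be the product of the first $d'$ factors, and let $P'_s$ be the module of polynomial functions in $d'$ variables. Pulling back to $M/A$ and setting the remaining variables equal to zero defines maps
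$$\rho\colon H^*(M/\Gamma;P_s)\longrightarrow H^*(M/A;P'_s).$$
They are compatible with products and with increasing $s$.

\begin{lemma}\label{lem:extend}
For every $v\in H^2(M/A;R)$ there is $w\in H^2(M/\Gamma;P_3)$ such that $\rho(w)$ is the image of $v$ in $H^2(M/A;P'_3)$.
\end{lemma}

\begin{proof}
The class $v|_M\in H^2(M;R)$ is $\Gamma$-invariant. Since $H^1(M;R)=0$, the only obstruction to extending it over $M/\Gamma$ lies in $H^3(\Gamma;R)$. By \eqref{eq:coh} and Lemma~\ref{lem:efface}, this obstruction vanishes in $H^3(\Gamma;P_2)$. Thus there is $w_0\in H^2(M/\Gamma;P_2)$ whose restriction to $M$ is $v|_M\otimes1$.

The class $v-\rho(w_0)\in H^2(M/A;P'_2)$ restricts to zero on $M$. Hence it comes from
$$H^2(A;P'_2)=Rx_1\oplus\dots\oplus Rx_{d'}\oplus H^2(\Z^{d'};P'_2).$$
The last summand maps to zero with coefficients in $P'_3$, and $x_1,\dots,x_{d'}$ extend to $\Gamma$. So we may take $w$ to be $w_0$ plus a linear combination of these classes.
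\end{proof}

\section{Quadratic relations}\label{sec:relations}

In this section $G$ is a $p$-group with a reduced free action on $M$. The first result says that, up to the factor $c^3$, every quadratic expression is a relation.

\begin{proposition}\label{prop:relations}
Let $\Gamma\cong(\Z/q)^d$ be a subgroup of $G$ with $d$ admissible. Let $A$ be the product of one or two of its factors, and suppose that $\tA$ is abelian. Then
$$c^3\,S^2V_A\subset J_A+pc^3\,S^2V_A.$$
\end{proposition}

Note that we do not assume that $\widetilde\Gamma$ is abelian.

\begin{proof}
Put $P=P'_{5+3\ell}$. Let $v,v'\in V_A$, and apply Lemma~\ref{lem:extend} to their images in $H^2(M/A;R)$ to get classes $w,w'$. By Lemma~\ref{lem:vanish}, the product $ww'$ vanishes with coefficients in $P_{5+3\ell}$. Applying $\rho$, we see that $vv'$ vanishes in $H^4(M/A;P)$. Hence every $u\in S^2V_A$ vanishes there.

Consider the spectral sequence of \eqref{eq:fib} with coefficients in $P$. We have $H^1(E;P)=0$, and $c$ annihilates $H^2(E;P)=\Hom(H_2(E),P)$. Therefore $c$ annihilates the image of $d_3$ in $H^4(B\tA;P)$. Since $u$ does not survive, there is an $A$-invariant class $y\in H^3(E;P)$, surviving to the fourth page, such that
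$$u=d_4y\quad\text{modulo the image of }d_3.$$

In the universal coefficient sequence
$$0\longrightarrow H^3(E)\otimes P\longrightarrow H^3(E;P)\longrightarrow\operatorname{Tor}(H^4(E),P)\longrightarrow0,$$
the last term is annihilated by $c$. So $cy$ is an invariant element of $H^3(E)\otimes P$. The group $A$ acts trivially on $H^3(E)$, and $P^A=R$. By \eqref{eq:E}, it follows that $c^2y$ lies in $F\otimes R$, so it is the reduction of an integral class $y_0\in F$.

By naturality, $c^2u-\tau_A(y_0)$ lies in the image of $d_3$. Hence $c^3u-c\,\tau_A(y_0)$ is zero in $H^4(B\tA;P)$. Finally, the map
$$S^2V_A\otimes R\longrightarrow H^4(B\tA;P)$$
is injective, by \eqref{eq:coh} and the K\"unneth formula for $BA\times BT$. Thus $c^3u-c\,\tau_A(y_0)\in pc^3S^2V_A$.
\end{proof}

We call $(g,h)\in\tG\times\tG$ a \emph{Heisenberg pair} if its commutator $z=hgh^{-1}g^{-1}$ commutes with both $g$ and $h$. For such a pair we have
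$$h^ig^jh^{-i}g^{-j}=z^{ij},$$
and the order of $z$ is a power of $p$. The group $\tA=\langle g,z\rangle T$ is abelian and is normalized by $h$. We call $A=\tA/T$ the \emph{base} of the pair, and put $A[q]=\{a\in A : a^q=1\}$.

\begin{proposition}\label{prop:commutator}
Let $(g,h)$ be a Heisenberg pair whose base $A$ is a product of one or two cyclic groups, each of order at least $q$. Suppose that $A[q]$ is a direct factor of a subgroup $(\Z/q)^d$ of $G$ with $d$ admissible. Then the order of the commutator $z$ is less than $q$.
\end{proposition}

\begin{proof}
Write $V=V_A$. Since $pc^3$ divides $q$, restriction gives an isomorphism $V\otimes R\cong V_{A[q]}\otimes R$. Proposition~\ref{prop:relations} for $A[q]$ and Lemma~\ref{lem:J}(1) then give
\begin{equation}\label{eq:inclusion}
c^3S^2V\subset J_A+pc^3S^2V.
\end{equation}

On $V$ we have $h^*=1+D$, where $D^2=0$ and the additive order of $D$ equals the order of $z$. The group $Y=(h^*-1)S^2V$ is a finite $p$-group. Apply $h^*-1$ to \eqref{eq:inclusion}. By Lemma~\ref{lem:J}(2), we obtain $c^3Y\subset pc^3Y$. Hence $c^3Y=0$.

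The automorphisms $h^*$ and $(h^*)^{-1}=1-D$ therefore fix $c^3vv'$ for all $v,v'\in V$. Subtracting the two resulting equations gives
\begin{equation}\label{eq:derivation}
2c^3\,(v\cdot Dv'+v'\cdot Dv)=0.
\end{equation}
Write $V$ as a direct sum of cyclic groups. Let $e$ generate a summand of largest order, which is infinite if $T\neq1$. Then multiplication by $e$ is an injective map $V\to S^2V$. Taking $v=v'=e$ in \eqref{eq:derivation}, we get $4c^3De=0$. Taking $v'=e$ and multiplying by two, we get $4c^3Dv=0$ for all $v$. So the order of $z$ divides $4c^3$, which is less than $q$.
\end{proof}

\section{Heisenberg pairs in $p$-groups}\label{sec:groups}

We continue to assume that $G$ is a $p$-group with a reduced free action on $M$. Put
$$N=\begin{cases}p&\text{if $p$ is large},\\ q^3&\text{if $p$ is small}.\end{cases}$$

\begin{lemma}\label{lem:pair}
Either $G$ has an abelian subgroup of bounded index, or $\tG$ contains a Heisenberg pair whose commutator has order $N$.
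\end{lemma}

\begin{proof}
Let $B$ be a maximal abelian normal subgroup of $\tG$. It contains $T$, and it is its own centralizer because $Q=\tG/B$ is a $p$-group. Let $B_0=\{y\in B : y^{|G|}=1\}$. Then $B=B_0T$, so $Q$ acts faithfully on the finite abelian $p$-group $B_0$. By Theorem~\ref{thm:MS}, $B_0$ is generated by $r$ elements for a bounded $r$. We write $B_0$ additively.

The abelian subgroup $B/T$ has index $|Q|$ in $G$. It is enough to show that, unless $|Q|$ is bounded, there are $h\in Q$ and $g\in B_0$ such that $(h-1)^2g=0$ and $(h-1)g$ has order at least $N$. Indeed, we can then replace $g$ by a multiple to make this order exactly $N$, and lift $h$ to $\tG$.

\medskip\noindent\textbf{CASE 1: $p$ is large.}
If $Q\neq1$, take any $h\neq1$ in $Q$. The endomorphism $h-1$ is nonzero and nilpotent, so there is $g\in\ker(h-1)^2\setminus\ker(h-1)$. The order of $(h-1)g$ is at least $p=N$.

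\medskip\noindent\textbf{CASE 2: $p$ is small.}
Suppose that $|Q|>(p^2N^2)^{r^2}$. The subgroup of $Q$ acting trivially on $B_0/p^2B_0$ has index at most $p^{2r^2}$, and $B_0$ has at most $N^{2r^2}$ endomorphisms annihilated by $N^2$. Hence there is $h_0\in Q$ such that $D=h_0-1$ satisfies $DB_0\subset p^2B_0$, and $DB_0$ has exponent $p^e>N^2$.

Let $f=\lceil e/2\rceil$ and $h=h_0^{p^f}$. We have $D^iB_0\subset p^{2(i-1)}DB_0$, and $\binom{p^f}{i}p^{2(i-1)}$ is divisible by $p^{f+1}$ for $i\geq2$. The binomial expansion gives
$$(h-1)y\equiv p^fDy\pmod{p^{f+1}DB_0}\qquad\text{for all }y\in B_0.$$
By Nakayama's lemma, $(h-1)B_0=p^fDB_0$. This group has exponent $p^{\lfloor e/2\rfloor}\geq N$, and $(h-1)^2B_0\subset p^{2f}DB_0=0$. So a suitable $g$ exists.
\end{proof}

\section{Actions in dimensions other than six}\label{sec:seven}

\begin{theorem}\label{thm:seven}
Suppose that $n\neq6$. Then every $p$-group $G$ acting freely on $M$ has an abelian subgroup of bounded index.
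\end{theorem}

\begin{proof}
We may assume that the action is reduced. By Lemma~\ref{lem:pair}, it is enough to derive a contradiction from a Heisenberg pair $(g,h)$ whose commutator $z$ has order $N$. Write its base as $A\cong\Z/p^\alpha\times\Z/p^\beta$ with $\alpha\geq\beta\geq0$. Recall that $d=2$ is admissible.

\medskip\noindent\textbf{CASE 1: $p^\beta\geq q$.}
Then $A[q]\cong(\Z/q)^2$. Proposition~\ref{prop:commutator} gives $N<q$, a contradiction.

\medskip\noindent\textbf{CASE 2: $p^\beta<q$.}
Replace $g$ by $g^{p^\beta}$, and hence $z$ by $z^{p^\beta}$. The base $A$ is now cyclic. Let $N'$ be the new order of $z$. Then $N'=p=q$ if $p$ is large, and $N'\geq q^2$ if $p$ is small. We shall find a second factor $\Z/q$ outside $A$.

The image of $z$ does not generate $A$, since otherwise $g\in\langle z\rangle T$ would commute with $h$. Hence $\tA=\langle g\rangle T$. The element $g^{|A|}\in T$ is central, so $N'$ divides $|A|$.

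Let $k$ be the least positive integer such that $h^k\in\tA$, and write $h^k\in g^jT$. The element $h^k$ commutes with both $g$ and $h$, so $N'$ divides both $k$ and $j$. Put
$$w=h^{k/q}g^{-j/q}.$$
Then
$$w^q=h^kg^{-j}z^{\pm\frac{kj}{q^2}\binom q2}.$$
The exponent of $z$ is divisible by $N'$. For small $p$ this holds because $N'\geq q^2$, and for large $p$ because $p$ divides $\binom p2$. Therefore the image $\bar w$ of $w$ in $G$ satisfies $\bar w^q=1$. By the choice of $k$, it has order exactly $q$ modulo $A$.

Moreover, $\bar w$ centralizes $A[q]$. For large $p$, it is a $p$-element normalizing a group of order $p$. For small $p$, the commutator of $w$ and $g^{|A|/q}$ is $z^{k|A|/q^2}=1$. Thus
$$A[q]\times\langle\bar w\rangle\cong(\Z/q)^2.$$
Proposition~\ref{prop:commutator} gives $N'<q$, a contradiction.
\end{proof}

\section{Actions in dimension six}\label{sec:six}

In dimension six, $d=2$ is not admissible. We first reduce to manifolds with the Betti numbers of $S^3\times S^3$, and then use $d=1$ and $d=3$.

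\begin{theorem}\label{thm:six}
Suppose that $n=6$. Then every $p$-group $G$ acting freely on $M$ has an abelian subgroup of bounded index.
\end{theorem}

\begin{proof}
Again we may assume that the action is reduced.

Suppose first that $b>0$, and let $T'\subset T$ be a subtorus of codimension one. Then $M'=E/T'$ is a closed simply connected $7$-manifold with $\pi_2(M')\subset\pi_2(M)$ and $\pi_3(M')=\pi_3(M)$. The group $\tG/T'$ acts freely on $M'$, and it is a central extension of $G$ by a circle. Since $|G|$ annihilates $H^2(G;S^1)$, this extension is induced from an extension by $\Z/|G|$. So $\tG/T'$ contains a finite $p$-group which maps onto $G$. The result follows from Theorem~\ref{thm:seven} for $M'$.

Now suppose that $b=0$. Then $T=1$, $\tG=G$ and $\chi(M)=2-m$. The order of $G$ divides $\chi(M)$, so it is bounded unless $m=2$. Hence we assume that $m=2$.

We claim that
\begin{equation}\label{eq:rank}
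G\text{ has no subgroup isomorphic to }(\Z/q)^3.
\end{equation}
Otherwise, apply Proposition~\ref{prop:relations} with $d=3$ and $A\cong(\Z/q)^2$. It shows that the image of $J_A$ in $S^2V_A\otimes R\cong R^3$ contains $c^3R^3\cong(\Z/p)^3$. This is impossible, because $J_A$ is generated by two elements.

By Lemma~\ref{lem:pair}, it remains to exclude a Heisenberg pair $(g,h)$ whose commutator $z$ has order $N$. Put
$$H=\langle g,h\rangle,\qquad C=\langle g^N,h^N\rangle.$$
The subgroup $C$ is central in $H$. Let $q_1$ be the order of $z$ modulo $C$. Since $g^ih^j$ is central in $H$ only when $N$ divides $i$ and $j$, we have
\begin{equation}\label{eq:normalform}
g^ih^jz^k\in C\iff N\mid i,\quad N\mid j,\quad q_1\mid k.
\end{equation}

\medskip\noindent\textbf{CASE 1: $q_1<q$.}
The element $z^{q_1}$ is nontrivial and lies in $C$. So we can write
$$z^{q_1}=(g^{Ni}h^{Nj})^{p^e},$$
where $i$ and $j$ are not both divisible by $p$. Put $w=g^ih^j$. Since $N$ divides $\binom{2N}{2}$, we have $w^{2N}=g^{2Ni}h^{2Nj}$. Hence $z^{2q_1}\in\langle w\rangle$.

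Choose $w'\in\{g,h\}$ whose commutator with $w$ generates $\langle z\rangle$. Then $(w,(w')^{2q_1})$ is a Heisenberg pair with cyclic base $\langle w\rangle$, and its commutator generates $\langle z^{2q_1}\rangle$. This group has order at least $q$. Indeed, for large $p$ we have $q_1=1$ and the order is $p$, while for small $p$ the order is at least $q^3/(2q_1)$. This contradicts Proposition~\ref{prop:commutator} with $d=1$.

\medskip\noindent\textbf{CASE 2: $q_1\geq q$ and $p$ is small.}
The subgroup $\langle g^{N/q},h^{N/q},z\rangle$ is abelian, because $N$ divides $N^2/q^2$. By \eqref{eq:normalform}, its image in $H/C$ is $(\Z/q)^2\times\Z/q_1$. Every quotient of a finite abelian group is isomorphic to a subgroup of it. So $G$ contains $(\Z/q)^3$, contrary to \eqref{eq:rank}.

\medskip\noindent\textbf{CASE 3: $q_1\geq q$ and $p$ is large.}
Here $N=q=q_1=p$ and $c=1$. Since $p$ is odd and $[H,H]$ is central of order $p$, the $p$-th power map is a homomorphism from $H$ onto $C$. By \eqref{eq:normalform}, its kernel $\Omega$ has order $p^3$. By \eqref{eq:rank}, $\Omega$ is not abelian. Thus it is the Heisenberg group of exponent $p$.

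Let $Z$ be the center of $\Omega$, let $A\cong(\Z/p)^2$ be a subgroup containing $Z$, and take $k\in\Omega\setminus A$. There is a basis $x,y$ of $V_A$ such that $x|_Z=0$, $k^*x=x$ and $k^*y=y+x$. We have
$$(k^*-1)(\lambda x^2+\mu xy+\nu y^2)=(\mu+\nu)x^2+2\nu xy.$$
So the invariants of $k^*$ in $S^2V_A$ are the multiples of $x^2$. By Lemma~\ref{lem:J}, $J_A\subset\F_px^2$, and hence $J_Z=0$. On the other hand, Proposition~\ref{prop:relations} with $d=1$ gives $J_Z=S^2V_Z\neq0$. This is a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{uniform}}

\begin{proof}[Proof of Theorem~\ref{uniform}]
By Theorems~\ref{thm:seven} and~\ref{thm:six}, there is a bounded integer $K$ such that, for every prime $p$, each $p$-group acting freely on $M$ has an abelian subgroup of index at most $K$. This index is a power of $p$, so it equals one when $p>K$. A finite nilpotent group is the product of its Sylow subgroups. Hence, if it acts freely on $M$, it has an abelian subgroup of index at most $K^K$.
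\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Theorem~\ref{thm:CPS} with Theorem~\ref{uniform}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{curvature}]
The universal cover $M$ of $X$ is closed and has nonnegative sectional curvature. By Gromov's theorem \cite{Gr}, its Betti numbers are bounded in terms of the dimension. The rank of $\pi_2(M)$ is $b_2(M)$, and by Whitehead's exact sequence the rank of $\pi_3(M)$ is at most $b_3(M)+\binom{b_2(M)+1}{2}$. Thus the data in Theorem~\ref{uniform} are bounded in terms of $t$.

By \cite{KPT}, the fundamental group of a closed nonnegatively curved manifold has a nilpotent subgroup of index bounded in terms of the dimension. Apply Theorem~\ref{uniform} to the free action of this subgroup on $M$.
\end{proof}

\end{document}
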